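# A short proof of the classification of direct limits of Cuntz-circle algebras

Claude

*Autonomous unpublished manuscript*

## Contents

0. Introduction
1. Wandering endomorphisms
2. An invariant of almost commuting pairs
3. Approximate unitary equivalence of pairs
4. The existence theorem
5. The main results

## Abstract

We give a short proof of the theorem of Lin and Phillips that simple direct limits of even Cuntz-circle algebras, with approximately absorbing maps, are classified by $K$-theory. Neither the parity hypothesis nor the absorption hypothesis is needed. The analysis rests on one explicit averaging formula for isometries. It is applied first to the canonical endomorphism of a Cuntz family, and then to a unitary in the commutant of that family. The outside results used are the basic theory of purely infinite simple $C^*$-algebras, the Universal Coefficient Theorem, and Elliott's intertwining argument.

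## 0. Introduction

We give a direct proof of the following theorem. Cuntz-circle algebras are recalled in Definition 0.1.

**Theorem A.** (Theorem 5.1) *Let $A$ and $B$ be simple unital direct limits of sequences of Cuntz-circle algebras. Then $A\cong B$ if and only if*
$$(K_0(A),[1_A],K_1(A))\cong (K_0(B),[1_B],K_1(B)).$$

The nonunital version follows from it.

**Theorem B.** (Corollary 5.6) *Two simple nonunital direct limits of sequences of Cuntz-circle algebras are isomorphic if and only if their graded $K$-groups are isomorphic.*

Lin and Phillips [LP, Theorems 5.4 and 5.17] proved these statements for even Cuntz algebras, assuming that the maps to the limit are approximately absorbing. Their proof has three main inputs:

- Rørdam's uniqueness theorem for even Cuntz algebras [R1], which rests on the Rokhlin property of the shift [BKRS];
- unsuspended $E$-theory, followed by a long construction which produces unital approximate homomorphisms from a homotopy of asymptotic morphisms;
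- Lin's theorems on almost commuting unitaries.

As stated above, Theorems A and B are special cases of the Kirchberg–Phillips theorem [K], [P3], so what is new here is the proof. The original proofs of that theorem, and Gabe's later one [G], use Kirchberg's embedding and absorption theorems [KP]. Bouwen and Gabe [BG] avoid these. They use instead the state-kernel extension, the theorems of Voiculescu and of Elliott and Kucerovsky, and existence and uniqueness theorems for absorbing representations. (For the general form of that uniqueness theorem, see Szabó [Sz].)

We use none of these results. Our argument exploits the generators of the building blocks, and it does not reprove the general Kirchberg–Phillips theorem.

The idea is as follows. Let $s_1,\dots,s_m$ satisfy the Cuntz relations, and put $\lambda(x)=\sum s_jxs_j^*$. The isometry $s_1^Ns_2$ is orthogonal to its first $N$ translates under $\lambda$, so averaging these translates gives almost invariant isometries. Together with a cyclic permutation matrix, this shows that every unitary with trivial $K_1$-class is close to one of the form $v\lambda(v)^*$. That settles uniqueness for maps from $\mathcal O_m$ to an arbitrary unital algebra. The same statement, applied to $\operatorname{Ad}u$ on the commutant of $\mathcal O_m$, handles the circle. Existence is then deduced from uniqueness.

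Several ingredients have earlier sources. The division into existence and uniqueness is Elliott's [E1], and we use $KK$-classes in it as Rørdam and Lin–Phillips do. The words $s_1^Ns_2$ go back to Cuntz [C1]. The averaging is a Følner argument, similar in spirit to the use of isometric shift-absorption by Gabe and Szabó [GS]. Lemma 1.4 is a form of Phillips's device of placing a subdivided path along a diagonal [P1], which also appears in [LP] and [OY]. Further attributions accompany the individual statements.

Section 1 contains the averaging argument. Section 2 attaches a $KK$-class to a Cuntz family and a unitary which almost commute. Section 3 shows that this class and the spectrum determine the pair up to approximate unitary equivalence. Section 4 realizes $KK$-classes by homomorphisms, and Section 5 passes to direct limits.

**0.1 Definition.** ([LP]) A *Cuntz-circle algebra* is a finite direct sum of algebras $M_d\otimes C(X)\otimes\mathcal O_m$, where $2\le m<\infty$ and $X\subset S^1$ is a point, a closed arc, or $S^1$.

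**0.2 Conventions.**

(1) A *Cuntz family* in a unital $C^*$-algebra $D$ is a tuple $s=(s_1,\dots,s_m)$ of isometries with $\sum s_js_j^*=1$, where $m\geq 2$. We identify it with a unital homomorphism $\mathcal O_m\to D$. Put $\lambda_s(x)=\sum s_jxs_j^*$. Then $\lambda_s(x)s_j=s_jx$, and
$$\max_j\|s_jx-xs_j\|\le\|\lambda_s(x)-x\|\le\sum_j\|s_jx-xs_j\|.$$
Any Cuntz family $s'$ of the same size equals $ws=(ws_1,\dots,ws_m)$ for a unique unitary $w$, namely $w=\sum s_j's_j^*$. For unitaries $v$ and $w$,
$$vsv^*=v\lambda_s(v)^*s,\qquad \lambda_{ws}=\operatorname{Ad}w\circ\lambda_s,\qquad [\lambda_s(v)]=m[v]\ \text{ in }K_1(D).$$

(2) An *isometric row* is an element $Z\in M_{1\times n}(D)$ with $Z^*Z=1_n$. For a unitary $V\in M_n(D)$, put
$$\Theta_Z(V)=ZVZ^*+1-ZZ^*.$$
This defines an isometric group homomorphism $U(M_n(D))\to U(D)$ which preserves $K_1$-classes. Endomorphisms act on matrices entrywise.

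(3) The Kasparov product is written $\times$, so that $[\psi\circ\varphi]=[\varphi]\times[\psi]$.

**0.3 Quoted results.** Besides the formal properties of $K$-theory and $KK$-theory [Bl], the proof of Theorem A uses the following.

**(F1)** (Cuntz [C1], [C2]; see also [R2, Chapter 4].) A unital $C^*$-algebra $B\neq\mathbb C$ is purely infinite and simple if and only if for every positive $a$ of norm one there is $x$ with $x^*ax=1$. One can then take $\|x\|\le2$. Matrix algebras and nonzero corners of such a $B$ are again purely infinite and simple, and $K_1(B)=U(B)/U_0(B)$.

Nonzero projections in $B$ with the same $K_0$-class are equivalent. Every nonzero projection has nonzero proper subprojections of every class. Consequently, for finite dimensional $M$, each unit preserving map $K_0(M)\to K_0(B)$ is induced by a unital embedding, unique up to unitary equivalence.

The algebra $\mathcal O_m$ is purely infinite and simple, $K_1(\mathcal O_m)=0$, and $K_0(\mathcal O_m)=\mathbb Z/(m-1)$ with generator $[1]$.

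**(F2)** (Zhang [Z1].) In a purely infinite simple $C^*$-algebra, every selfadjoint element is a limit of selfadjoint elements with finite spectrum.

**(F3)** (Rosenberg–Schochet [RS, 1.17 and 7.3].) For $C$ in the bootstrap class and $D$ separable, there is a natural exact sequence
$$0\to\operatorname{Ext}(K_*(C),K_{*+1}(D))\to KK(C,D)\xrightarrow{\ \gamma\ }\operatorname{Hom}(K_*(C),K_*(D))\to0 .$$
If $D$ is also in the bootstrap class and $\gamma(\kappa)$ is an isomorphism, then $\kappa$ is invertible. The bootstrap class contains the Cuntz-circle algebras and their sequential direct limits. We write $\kappa_*$ for $\gamma(\kappa)$.

**(F4)** (Elliott; see [R2, Corollary 2.3.4].) Let $\varphi:A\to B$ and $\psi:B\to A$ be unital homomorphisms of separable $C^*$-algebras. If both composites are approximately unitarily equivalent to the identity maps, then $A\cong B$.

## 1. Wandering endomorphisms

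This section proves Proposition 1.5, on which the rest of the paper depends. Throughout, $D$ is an arbitrary unital $C^*$-algebra.

**1.1 Definition.** A unital endomorphism $\lambda$ of $D$ is *wandering* if for every $N$ there is an isometry $r\in D$ with $r^*\lambda^k(r)=0$ for $1\le k\le N$.

The isometries $r,\lambda(r),\dots,\lambda^N(r)$ then have mutually orthogonal ranges. In particular, $D$ has isometric rows of every length.

**1.2 Lemma.** *For every Cuntz family $s$, the endomorphism $\lambda_s$ is wandering. One may take $r=s_1^Ns_2$.*

*Proof:* We have $\lambda_s^k(r)=\sum_\mu s_\mu rs_\mu^*$, summed over the words $\mu$ of length $k$. If $1\le k\le N$, then letter number $N+1$ of the word $s_\mu r$ is $s_1$, while that of $r$ is $s_2$. Hence $r^*s_\mu r=0$. ∎

**1.3 Lemma.** *Let $\lambda$ be wandering, let $W\in M_n(D)$ be unitary, and let $\varepsilon>0$. Then there is an isometric row $Z$ with $\|\lambda(Z)-ZW\|<\varepsilon$.*

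*Proof:* Choose $N>4/\varepsilon^2$, an isometry $r$ as in Definition 1.1, and an isometric row $Y$ of length $n$. The linear map $L(x)=\lambda(x)W^*$ sends isometric rows to isometric rows, and $L^k(rY)=\lambda^k(r)L^k(Y)$. These rows have orthogonal ranges for $0\le k<N$, so
$$Z=N^{-1/2}\sum_{k=0}^{N-1}L^k(rY)\tag{1}$$
is an isometric row. The sum for $L(Z)-Z$ telescopes, so its norm is at most $2N^{-1/2}<\varepsilon$. ∎

**1.4 Lemma.** *Let $w_0=1,w_1,\dots,w_n$ be unitaries with $\|w_i-w_{i-1}\|<\varepsilon$, and let $W=\operatorname{diag}(w_0,\dots,w_n)$. Then there is a permutation matrix $P$ with*
$$\|PWP^*W^*-\operatorname{diag}(w_n,1,\dots,1)\|<\varepsilon .$$

*Proof:* Choose $P$ with $PWP^*=\operatorname{diag}(w_n,w_0,\dots,w_{n-1})$. ∎

Neither of the last two estimates depends on $n$. For this reason we never have to control the length of a path of unitaries.

**1.5 Proposition.** *Let $w\in D$ be a unitary with $[w]=0$ in $K_1(D)$. Suppose that $\lambda$ and $\operatorname{Ad}w\circ\lambda$ are wandering. Then $w$ is a limit of elements $v\lambda(v)^*$ with $v\in U(D)$.*

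*Proof:* Let $\varepsilon>0$. In some matrix algebra over $D$ there is a unitary path from $1$ to $\operatorname{diag}(w,1,\dots,1)$. Subdivide it to obtain $W$ and $P$ as in Lemma 1.4, and choose $Z$ for this $W$ by Lemma 1.3. Since $w_0=1$, the first entry $z$ of $Z$ is an isometry with $\|\lambda(z)-z\|<\varepsilon$.

Put $U=\Theta_Z(P)$. Then $\lambda(U)=\Theta_{\lambda(Z)}(P)$ is within $4\varepsilon$ of $\Theta_{ZW}(P)=\Theta_Z(WPW^*)$. So $U\lambda(U)^*$ is within $4\varepsilon$ of $\Theta_Z(PWP^*W^*)$, and hence within $5\varepsilon$ of $\Theta_z(w)$. Lemma 1.3, applied to $\operatorname{Ad}w\circ\lambda$ and the $1\times1$ matrix $w^*$, also gives an isometry $x$ with $\|\lambda(x)-w^*x\|<\varepsilon$.

Let $\varepsilon$ tend to zero along a sequence. In $\ell^\infty(D)/c_0(D)$ we obtain isometries $z,x$ and a unitary $U$ such that
$$\lambda(z)=z,\qquad \lambda(x)=w^*x,\qquad U\lambda(U)^*=zwz^*+q,$$
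where $q=1-zz^*$. Define
$$y=1-xx^*+xzx^*,\qquad V=zy^*+qx^*.$$
Then $y$ is an isometry, $1-yy^*=xqx^*$, and $\lambda(y)=w^*yw$. It follows that $V$ is unitary and that
$$Vw\lambda(V)^*=(zy^*+qx^*)(ywz^*+xq)=zwz^*+q=U\lambda(U)^*.$$
Thus $v=V^*U$ satisfies $v\lambda(v)^*=w$. Lift $v$ to a sequence of unitaries in $D$. ∎

## 2. An invariant of almost commuting pairs

We first classify Cuntz families by $KK$-theory. We then regard a Cuntz family and an almost commuting unitary as a single Cuntz family acting on a bundle over the circle. Algebras in this section are separable and unital, and $m$ is fixed.

Part (1) of the next proposition is due to Rørdam [R1] for even $m$, under conditions on the unitary group of $D$. Phillips [P2] treated odd $m$, and the general statement is covered by [G]. The computation of $\operatorname{Ext}$ in the proof goes back to Cuntz [C3].

**2.1 Proposition.** *Suppose that $D$ contains a Cuntz family $s$.*

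(1) *Every Cuntz family in $D$ with the same class as $s$ in $KK(\mathcal O_m,D)$ is approximately unitarily equivalent to $s$.*

(2) *Every $\kappa\in KK(\mathcal O_m,D)$ with $\kappa_*[1]=[1]$ is the class of a Cuntz family in $D$.*

*Proof:* By (F3),
$$\ker\gamma\cong\operatorname{Ext}(\mathbb Z/(m-1),K_1(D))=K_1(D)/(m-1)K_1(D).$$
We claim that, up to a universal sign, $[ws]-[s]$ corresponds to the coset of $[w]$.

Let $\varphi_0,\varphi_1:\mathcal O_m\to D$ be given by $s$ and $ws$. The difference of their classes is represented by the extension $0\to SD\to T\to\mathcal O_m\to0$, where
$$T=\{(a,f)\in\mathcal O_m\oplus C([0,1],D): f(0)=\varphi_0(a),\ f(1)=\varphi_1(a)\}.$$
Its image in the $\operatorname{Ext}$ group is the class of
$$0\to K_1(D)\to K_0(T)\to\mathbb Z/(m-1)\to0 .$$
Since $[1_T]$ lifts the generator, this class is the coset of $(m-1)[1_T]\in K_1(D)$.

The row of generators of $\mathcal O_m$ is a unitary $1\times m$ matrix over $T/SD$. Its index in $K_0(SD)=K_1(D)$ has image $m[1_T]-[1_T]$ in $K_0(T)$. By naturality, this index can be computed in
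$$0\to SD\to C([0,1],D)\to D\oplus D\to0,$$
where the row becomes $(s,ws)$. Multiplication by the constant unitary column $s^*$ does not change the index, and gives $(1,w)$. The index is therefore $\pm[w]$, which proves the claim.

By 0.2(2), every element of $K_1(D)$ is the class of a unitary in $D$. So (2) follows from the claim, applied to $\kappa-[s]\in\ker\gamma$.

For (1), suppose $[ws]=[s]$. Then $[w]=(1-m)[a]=[a\lambda_s(a)^*]$ for some unitary $a$. After replacing $s$ by $asa^*$, we may assume $[w]=0$. Both $\lambda_s$ and $\lambda_{ws}$ are wandering, so Proposition 1.5 gives unitaries $v_n$ with $v_nsv_n^*=v_n\lambda_s(v_n)^*s\to ws$. ∎

**2.2 Notation.** Fix $B$, and identify $\Omega=C(S^1)\otimes B$ with $\{f\in C([0,1],B):f(1)=f(0)\}$. For $u\in U(B)$, let
$$H_u=\{\xi\in C([0,1],B):\xi(1)=u\xi(0)\},$$
$$D_u=\{f\in C([0,1],B):f(1)=uf(0)u^*\}.$$
Thus $H_u$ is the full, finitely generated projective Hilbert $\Omega$-module with clutching function $u$. Its algebra of compact operators is $D_u$, and its class in $K_0(\Omega)=K_0(B)\oplus K_1(B)$ is $([1],[u])$. A unitary path $v$ with $v(1)u=u'v(0)$ defines a unitary $H_u\to H_{u'}$ by multiplication.

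A Cuntz family $\sigma$ in $D_u$ defines a class $[H_u,\sigma]\in KK(\mathcal O_m,\Omega)$. It is the image of $[\sigma]$ under the Morita isomorphism $KK(\mathcal O_m,D_u)\cong KK(\mathcal O_m,\Omega)$.

**2.3 Definition.** Let $0<\delta\le2$. A *$\delta$-pair* in $B$ consists of a Cuntz family $s$ and a unitary $u$ with $\|\lambda_s(u)-u\|<\delta$. A *pair* is a $2$-pair. A pair is *exact* if $\lambda_s(u)=u$, so that exact pairs are the same as unital homomorphisms $C(S^1)\otimes\mathcal O_m\to B$.

Given a pair, choose a unitary path $c$ from $1$ to $u\lambda_s(u)^*$ with $\|c-1\|<2$. Since $c(1)s=usu^*$, the family $cs$ lies in $D_u$. The *invariant* of the pair is
$$\langle s,u\rangle=[H_u,cs]\in KK(\mathcal O_m,\Omega).$$

The principal logarithm shows that $c$ exists and is unique up to homotopy with fixed endpoints. For a $\delta$-pair it gives a path with $\|c-1\|<\delta$. The invariant is an analogue of the Bott element of two almost commuting unitaries [EL].

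The invariant is unchanged by unitary conjugation. It is also constant along paths of pairs, since a pair in $C([0,1],B)$ gives a homotopy of Kasparov modules. Nearby Cuntz families differ by a unitary close to $1$, so the space of pairs is locally path connected. Hence *the invariant is locally constant*.

**2.4 Lemma.** *There is an isomorphism $\Delta:KK(C(S^1)\otimes\mathcal O_m,B)\to KK(\mathcal O_m,\Omega)$ which sends the class of each exact pair $(s,u)$ to $\langle s,u\rangle$. The $K_0(B)$-component of $\Delta(\kappa)_*[1]$ is $\kappa_*[1]$.*

*Proof:* Let $u_0$ be the canonical unitary of $C(S^1)$, and let $b=[H_{u_0}]\in K_0(C(S^1)\otimes C(S^1))$. Define
$$\Delta(\kappa)=(b\otimes1_{\mathcal O_m})\times(1_{C(S^1)}\otimes\kappa).$$
If $\kappa$ comes from an exact pair $(s,u)$, this product is represented by $H_u$ with the constant family $s$. That class is $\langle s,u\rangle$.

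Let $S=C_0(S^1\setminus\{1\})$. Then $b=[1]+\beta$, where $\beta\in K_0(S\otimes S)$ is a Bott generator. Split both $KK$-groups using $0\to S\to C(S^1)\to\mathbb C\to0$. Then $\Delta$ is the direct sum of the identity of $KK(\mathcal O_m,B)$ and the Bott isomorphism $KK(S\otimes\mathcal O_m,B)\to KK(\mathcal O_m,S\otimes B)$. ∎

The next lemma plays the role which the homotopy lemma of [BEEK] plays for two unitaries. It gives no bound on the length of the path.

**2.5 Lemma.** *Let $B$ be purely infinite and simple, and let $(s,u)$ and $(s',u')$ be $\delta$-pairs with the same invariant. After $(s',u')$ is replaced by a unitary conjugate, we have $\|s_j-s_j'\|<\delta$ for all $j$, and there is a unitary path $v$ from $1$ to $u'u^*$ with*
$$\|\lambda_s(v(t))-v(t)\|<4m\delta\qquad(0\le t\le1).$$

*Proof:* Choose $c$ and $c'$ as in Definition 2.3, both within $\delta$ of $1$. Evaluating the invariants on $[1]$ gives $[u]=[u']$. By (F1) there is a unitary path from $1$ to $u'u^*$, and it identifies $H_u$ with $H_{u'}$. Under this identification, $cs$ and $c's'$ are Cuntz families in $D_u$ with the same class. So Proposition 2.1(1) gives a unitary path $v$ with
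$$v(1)u=u'v(0),\qquad \|v(t)c(t)s_jv(t)^*-c'(t)s_j'\|<\delta .$$
Conjugating $s'$, $u'$ and $c'$ by $v(0)^*$, and replacing $v$ by $v(0)^*v$, we arrange that $v(0)=1$. Taking $t=0$ now gives $\|s_j-s_j'\|<\delta$. Hence $\|v(t)s_jv(t)^*-s_j\|<4\delta$ for all $t$ and $j$, and 0.2(1) finishes the proof. ∎

## 3. Approximate unitary equivalence of pairs

The goal of this section is the uniqueness statement in Theorem 3.5. We reduce it to a comparison of two unitaries in the commutant of a Cuntz family in an ultraproduct.

**3.1 Notation.** For each $n$, let $B_n$ be a unital purely infinite simple $C^*$-algebra with a Cuntz family $s^{(n)}$ of size $m$. Write $\lambda_n=\lambda_{s^{(n)}}$. Let $E$ be the ultraproduct of the $B_n$ along a free ultrafilter $\omega$. It is purely infinite and simple, by the norm bound in (F1). Let $s$ be the induced Cuntz family in $E$, and put
$$F=\{a\in E:\lambda_s(a)=a\}=E\cap C^*(s)' .$$
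We use the usual diagonal sequence principle: a finite system of $*$-polynomial equations over $E$ which has arbitrarily good approximate solutions in the unit ball has an exact solution.

The following is an elementary case of Kirchberg's pure infiniteness of relative commutants; compare [KP, Section 3].

**3.2 Lemma.** *If $a\in F$ is normal and $\zeta\in\operatorname{sp}(a)$, then there is an isometry $y\in F$ with $ay=\zeta y$. The algebra $F$ is purely infinite and simple.*

*Proof:* For $\eta>0$, the element $g=(\eta-|a-\zeta|)_+$ is nonzero. Choose $x\in E$ with $x^*gx=1$. Then $Y=g^{1/2}x$ is an isometry with $\|(a-\zeta)Y\|\le\eta$. By the diagonal sequence principle, there is an isometry $Y\in E$ with $aY=\zeta Y$.

Use this $Y$ in formula (1), with $W=1$ and $r=s_1^Ns_2$. Since $a$ commutes with $r$ and is fixed by $\lambda_s$, the resulting isometry $Z$ satisfies $aZ=\zeta Z$. Also $\|\lambda_s(Z)-Z\|\le2N^{-1/2}$. A second use of the principle gives $y$.

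In particular, if $a\in F$ is positive of norm one, then $y^*ay=1$ for some $y\in F$. Lemma 1.3 with $W=1_2$, together with the principle, gives an isometric row of length two over $F$. So $F\ne\mathbb C$, and (F1) applies. ∎

**3.3 Lemma.** *Let $v_n:[0,1]\to U(B_n)$ be paths with $v_n(0)=1$ and $\sup_t\|\lambda_n(v_n(t))-v_n(t)\|\to0$. Then $w=(v_n(1))_n$ has class $0$ in $K_1(F)$.*

*Proof:* Subdivide $v_n$ and apply Lemma 1.4 with $\varepsilon=1/n$, obtaining $W_n$ and $P_n$. By Lemma 1.3, choose an isometric row $Z_n$ of matching length with $\|\lambda_n(Z_n)-Z_n\|<1/n$. The first entries of these rows define an isometry $z\in F$.

We have $\lambda_n(P_n)=P_n$. Also $\|\lambda_n(W_n)-W_n\|\to0$, because $W_n$ is diagonal. Hence the unitaries $P=(\Theta_{Z_n}(P_n))_n$ and $W=(\Theta_{Z_n}(W_n))_n$ belong to $F$. By Lemma 1.4, $PWP^*W^*=\Theta_z(w)$. Therefore $[w]=[\Theta_z(w)]=0$. ∎

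The next lemma is well known; see Elliott [E2] for normal elements in general. The adjustment of projections in its proof is the one used in [LP, Lemma 3.2].

**3.4 Lemma.** *In a unital purely infinite simple $C^*$-algebra, two selfadjoint elements whose spectra are the same interval are approximately unitarily equivalent.*

*Proof:* The case of a single point is trivial, so let $\operatorname{sp}(h)=[0,1]$. Fix $N$. By (F2), there are nonzero projections $p_1,\dots,p_N$ with sum $1$ such that $\|h-\sum(i/N)p_i\|<2/N$. By (F1), for $1\le i<N$ there is a projection $Q_i$ of class $0$ with
$$p_1+\dots+p_{i-1}<Q_i<p_1+\dots+p_i .$$
Put $Q_0=p_0=0$, $Q_N=1$, and $q_i=Q_i-Q_{i-1}$. Each $q_i$ commutes with all the $p_j$, and $q_i\le p_{i-1}+p_i$. So $\|h-\sum(i/N)q_i\|<3/N$.

The $q_i$ are nonzero, they sum to $1$, and their classes are $0,\dots,0,[1]$. By (F1), the unitary equivalence class of $\sum(i/N)q_i$ does not depend on $h$. ∎

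For pairs in the same algebra $B$, put
$$\rho\big((s,u),(s',u')\big)=\inf_{v\in U(B)}\max\Big(\|vuv^*-u'\|,\ \max_j\|vs_jv^*-s_j'\|\Big).$$

**3.5 Theorem.** *For every $m\geq 2$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $(s,u)$ and $(s',u')$ be $\delta$-pairs with the same invariant in a separable unital purely infinite simple $C^*$-algebra. Suppose that $\operatorname{sp}(u)$ and $\operatorname{sp}(u')$ are both within Hausdorff distance $\delta$ of a closed connected set $X\subset S^1$. Then $\rho((s,u),(s',u'))<\varepsilon$.*

*Proof:* Suppose not. For each $n$ choose a counterexample with $\delta=1/n$, consisting of $B_n$, $X_n$, $(s^{(n)},u_n)$ and $(s'^{(n)},u_n')$. Conjugate as in Lemma 2.5, and form $E$ and $F$.

The two sequences of Cuntz families define the same family $s$ in $E$. The unitaries $u=(u_n)$ and $u'=(u_n')$ lie in $F$, and $[u'u^*]=0$ in $K_1(F)$ by Lemmas 2.5 and 3.3. Both have as spectrum the Hausdorff limit $X$ of the $X_n$ along $\omega$, which is connected.

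We show that $u$ and $u'$ are approximately unitarily equivalent in $F$. If $X\ne S^1$, this follows from Lemma 3.4, using a branch of the logarithm on $X$.

Suppose that $X=S^1$. Given $N$, let $\zeta=e^{2\pi i/(N+1)}$. Lemma 3.2 gives isometries $y_0,\dots,y_N\in F$ with $uy_j=\zeta^jy_j$. Their ranges are orthogonal, since the eigenvalues are distinct. So $r=(N+1)^{-1/2}\sum y_j$ is an isometry, and
$$r^*u^kr=\frac1{N+1}\sum_{j=0}^N\zeta^{jk}=0\qquad(1\le k\le N).$$
Thus $\operatorname{Ad}u$ is a wandering endomorphism of $F$, and likewise so is $\operatorname{Ad}u'$. Proposition 1.5, with $w=u'u^*$, shows that $u'u^*$ is a limit of elements $vuv^*u^*$ with $v\in U(F)$. This is the required approximate unitary equivalence.

In either case there is a unitary $v\in E$ with $vsv^*=s$ and $\|vuv^*-u'\|<\varepsilon$. Lifting $v$ to a sequence of unitaries contradicts the choice of the counterexamples. ∎

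## 4. The existence theorem

Throughout this section, $B$ is a separable unital purely infinite simple $C^*$-algebra. Our aim is the following result.

**4.1 Theorem.** *Let $C$ be a Cuntz-circle algebra, and let $\kappa\in KK(C,B)$ satisfy $\kappa_*[1]=[1]$. Then $\kappa$ is the class of a unital homomorphism $C\to B$.*

We first construct almost commuting pairs with a given invariant, and then use uniqueness to make them exact.

**4.2 Lemma.** *Let $\alpha\in KK(\mathcal O_m,\Omega)$, and suppose that the $K_0(B)$-component of $\alpha_*[1]$ is $[1]$. Then for every $\delta\in(0,2]$ there is a $\delta$-pair in $B$ with invariant $\alpha$.*

*Proof:* Write $\alpha_*[1]=([1],[a])=[H_a]$ with $a\in U(B)$. This class is annihilated by $m-1$. By (F1), $B$ therefore contains a Cuntz family $s'$, and there is a unitary path $g$ from $1$ to $a\lambda_{s'}(a)^*$. So $D_a$ contains the Cuntz family $gs'$. By Proposition 2.1(2), it contains a Cuntz family $\sigma$ with $[H_a,\sigma]=\alpha$.

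In the larger algebra $C([0,1],B)$, the family $\sigma$ is homotopic to the constant family $\sigma(0)$. By Proposition 2.1(1), there is a unitary path $v$ such that $\tau=v\sigma v^*$ satisfies
$$\|\tau_j(t)-\sigma_j(0)\|<\delta/(2m)$$
for all $j$ and $t$. Put $u=v(1)av(0)^*$. Then $v$ maps $H_a$ onto $H_u$, so $\tau$ lies in $D_u$ and $[H_u,\tau]=\alpha$.

Put $s=\tau(0)$, and write $\tau=cs$. Then $c(0)=1$ and $\|c-1\|<\delta$. Since $\tau(1)=usu^*$, we have $c(1)=u\lambda_s(u)^*$. So $(s,u)$ is a $\delta$-pair with invariant $\alpha$. ∎

The passage to a limit in the next proof is a sequential form of Kirchberg's reparametrization argument [P3, Proposition 1.3.7].

**4.3 Lemma.** *Every $\alpha$ as in Lemma 4.2 is the invariant of an exact pair.*

*Proof:* Choose $(1/n)$-pairs $(s^{(n)},u_n)$ with invariant $\alpha$. After passing to a subsequence, the sets $\operatorname{sp}(u_n)$ converge in the Hausdorff metric to a closed set $X$.

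Suppose that $X=S^1$. By Theorem 3.5, we can pass to a further subsequence whose $n$-th and $(n+1)$-st terms have $\rho$-distance less than $2^{-n}$. Conjugating the terms one after another, we make the sequence converge in norm. The limit is an exact pair, and its invariant is $\alpha$ by local constancy.

Suppose that $X\ne S^1$. Choose a continuous function $h:S^1\to\mathbb R$ with $e^{ih(\zeta)}=\zeta$ on a neighborhood of $X$. Polynomial approximation gives $\|\lambda_n(h(u_n))-h(u_n)\|\to0$. So for large $n$, the formula $t\mapsto(s^{(n)},e^{ith(u_n)})$ defines a path of pairs from $(s^{(n)},1)$ to $(s^{(n)},u_n)$. The exact pair $(s^{(n)},1)$ therefore has invariant $\alpha$. ∎

*Proof of Theorem 4.1:* First let $C=C(X)\otimes\mathcal O_m$. If $X=S^1$, apply Lemma 4.3 to $\Delta(\kappa)$ and use Lemma 2.4. If $X$ is a point or an arc, then evaluation at a point is a homotopy equivalence $C\to\mathcal O_m$. Since $(m-1)[1_B]=0$, the algebra $B$ contains a Cuntz family, and Proposition 2.1(2) applies.

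In general, write $C=\bigoplus M_{d(i)}\otimes C_i$ with each $C_i$ of this form. By (F1), there is a unital embedding $\mu:\bigoplus M_{d(i)}\to B$ which agrees with $\kappa$ on $K_0$. Let $p_i$ be the image of the matrix unit $e_{11}$ of the $i$-th summand. Extensions of $\mu$ to $C$ correspond to families of unital homomorphisms $C_i\to p_iBp_i$. Their classes correspond under the Morita isomorphism
$$KK(C,B)\cong\bigoplus_iKK(C_i,p_iBp_i).$$
Each component of $\kappa$ preserves the class of the unit, so the first paragraph applies to it. ∎

## 5. The main results

We now apply Theorems 3.5 and 4.1 to direct systems.

**5.1 Theorem.** *Let $A$ and $B$ be simple unital direct limits of sequences of Cuntz-circle algebras. If $(K_0(A),[1_A],K_1(A))\cong(K_0(B),[1_B],K_1(B))$, then $A\cong B$.*

The proof follows a normalization and three lemmas. In them, $A$ is as in the theorem.

**5.2 Notation.** Write $A=\varinjlim A_k$, with maps $\iota_{k,l}:A_k\to A_l$ and $\iota_k:A_k\to A$. We may assume that all these maps are unital and annihilate no nonzero projection.

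To see this, let $J_k$ be the sum of the summands of $A_k$ which are annihilated by $\iota_k$. A nonzero projection in a summand is full in that summand, since $X$ is connected and $\mathcal O_m$ is simple. So every projection in $\ker\iota_k$ lies in $J_k$. It follows that $\iota_{k,l}(J_k)\subset J_l$, and we may replace each $A_k$ by $A_k/J_k$. For large $k$ we have $\iota_k(1)=1$. The projection $1-\iota_{k,l}(1)$ is then annihilated by $\iota_l$, so it is zero.

**5.3 Lemma.** *The algebra $A$ is purely infinite.*

*Proof:* Let $a\in A$ be positive and nonzero. By simplicity, there are $x_1,\dots,x_n$ with $\sum x_i^*ax_i=1$. Apply Lemma 1.3, with $W=1_n$, to each Cuntz algebra occurring in $A_k$. This gives isometric rows over $A_k$ whose entries commute as nearly as we like with a given element of $A_k$.

Approximating $a$, we obtain an isometric row $(y_1,\dots,y_n)$ over $A$ whose entries commute as nearly as we like with $a$. For $x=\sum y_ix_i$, the element $x^*ax$ is then close to $\sum x_i^*ax_i=1$, and so is invertible. Now apply (F1). ∎

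**5.4 Lemma.** *Let $G\subset A_k$ be finite, and let $\varepsilon>0$. Then the following holds for all sufficiently large $l$. If $B$ is separable, unital, purely infinite and simple, and $\varphi,\psi:A_l\to B$ are unital homomorphisms with the same $KK$-class, then there is $v\in U(B)$ with*
$$\|v\varphi(\iota_{k,l}(g))v^*-\psi(\iota_{k,l}(g))\|<\varepsilon\qquad(g\in G).$$

*Proof:* We omit the connecting maps from the notation. It suffices to treat one finite generating set $G$. For each summand of $A_k$, we take its matrix units $e_{ab}$ and the canonical generators $u,s_1,\dots,s_m$ of $eA_ke$, where $e=e_{11}$. Choose $\delta$ by Theorem 3.5, for $\varepsilon$ and all the values of $m$ which occur.

Fix a summand, and let $Y$ be the spectrum of $u$ in $eAe$. Cover $Y$ by finitely many open arcs $I$, each of diameter less than $\delta$ and each meeting $Y$. Let $X_1,\dots,X_p$ be the components of the closure of their union. For each $I$, choose $f_I\in C(S^1)$ which is nonzero exactly on $I$. For all large $l$:

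- The spectrum of $u$ in $eA_le$ lies in $\bigcup X_i$, because these spectra decrease to $Y$.
- Each $f_I(u)$ generates $A_l$ as an ideal, because it is nonzero in the simple unital algebra $A$.

Take $l$ so large that this holds for every summand. Let $q_i\in eA_le$ be the spectral projection of $u$ for $X_i$. These projections sum to $e$ and commute with $u$ and the $s_j$.

A unital homomorphism $\varphi:A_l\to B$ annihilates no $f_I(u)$. So $\varphi(q_i)\ne0$, and the spectrum of $\varphi(q_iu)$ in $B_i=\varphi(q_i)B\varphi(q_i)$ is a $\delta$-dense subset of $X_i$. The same holds for $\psi$.

The matrix units and the projections $q_i$ from all the summands generate a finite dimensional unital subalgebra $M\subset A_l$. On $M$, the maps $\varphi$ and $\psi$ are injective and agree on $K_0$. By (F1), we may assume that they are equal on $M$.

Now $(\varphi(q_is),\varphi(q_iu))$ and $(\psi(q_is),\psi(q_iu))$ are exact pairs in $B_i$. They have the same $KK$-class, since $[\varphi]=[\psi]$ and the inclusion $B_i\subset B$ is a $KK$-equivalence. By Lemma 2.4 and Theorem 3.5, some $v_i\in U(B_i)$ conjugates the first to within $\varepsilon$ of the second.

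Let $v$ be the sum of the elements $\varphi(e_{a1})v_i\varphi(e_{1a})$ over all $a$, all $i$, and all summands. Then $v$ is a unitary which commutes with $\varphi(M)$. The corners $B_i$ are orthogonal, so $v$ satisfies the required estimates. ∎

**5.5 Lemma.** *Let $C$ be a Cuntz-circle algebra, and let $B$ be separable and unital. If unital homomorphisms $\varphi_n:C\to B$ converge pointwise to $\varphi$, then $[\varphi_n]=[\varphi]$ for large $n$.*

*Proof:* After conjugation by unitaries tending to $1$, the maps agree on the matrix units of $C$ for large $n$. Passing to corners, we may assume that $C=C(X)\otimes\mathcal O_m$. If $X=S^1$, use Lemma 2.4 and local constancy of the invariant. Otherwise the class of a homomorphism is determined by that of its restriction to $\mathcal O_m$, and nearby Cuntz families are homotopic. ∎

*Proof of Theorem 5.1:* Write $B=\varinjlim B_l$ with maps $\theta_l:B_l\to B$, normalized as in 5.2. Both $A$ and $B$ are purely infinite by Lemma 5.3. By (F3), there is an invertible $\kappa\in KK(A,B)$ with $\kappa_*[1]=[1]$.

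Choose finite generating sets $G_k\subset A_k$ with $\iota_{k,k+1}(G_k)\subset G_{k+1}$. Choose increasing indices $l(k)$ such that Lemma 5.4 holds for $G_k$, $2^{-k}$ and $l(k)$. Theorem 4.1 gives unital homomorphisms $\varphi_k:A_{l(k)}\to B$ of class $[\iota_{l(k)}]\times\kappa$.

The maps $\varphi_k$ and $\varphi_{k+1}\circ\iota_{l(k),l(k+1)}$ have the same class. Conjugating $\varphi_2,\varphi_3,\dots$ in turn, we can therefore arrange that
$$\|\varphi_{k+1}(\iota_{k,l(k+1)}(g))-\varphi_k(\iota_{k,l(k)}(g))\|<2^{-k}\qquad(g\in G_k).$$
For each $j$, the maps $\varphi_k\circ\iota_{j,l(k)}$ then converge pointwise on $A_j$ as $k\to\infty$. The limits are compatible, and define a unital homomorphism $\varphi:A\to B$. By Lemma 5.5,
$$[\varphi\circ\iota_j]=[\iota_j]\times\kappa\qquad\text{for all }j.$$
In the same way, there is a unital homomorphism $\psi:B\to A$ with $[\psi\circ\theta_l]=[\theta_l]\times\kappa^{-1}$ for all $l$.

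Fix $j$. Since $K_*(A_j)$ is finite, the functors $\operatorname{Hom}(K_*(A_j),-)$ and $\operatorname{Ext}(K_*(A_j),-)$ commute with direct limits. By (F3) and the five lemma, so does $KK(A_j,-)$. Hence $[\varphi\circ\iota_j]=\xi\times[\theta_l]$ for some $l$ and some $\xi\in KK(A_j,B_l)$. Therefore
$$[\psi\circ\varphi\circ\iota_j]=\xi\times[\theta_l]\times\kappa^{-1}=[\iota_j]\times\kappa\times\kappa^{-1}=[\iota_j].$$

This holds for every $j$, so Lemma 5.4 shows that $\psi\circ\varphi$ is approximately unitarily equivalent to $\mathrm{id}_A$. By symmetry, $\varphi\circ\psi$ is approximately unitarily equivalent to $\mathrm{id}_B$. Now (F4) gives $A\cong B$. ∎

The nonunital case reduces to the unital one by passing to corners, as in [LP]. We need two more standard facts. A separable simple $C^*$-algebra is stably isomorphic to each of its nonzero corners [Br]. A separable nonunital purely infinite simple $C^*$-algebra is stable [Z2, Theorem 1.2].

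**5.6 Corollary.** *Let $A$ and $B$ be simple nonunital direct limits of sequences of Cuntz-circle algebras. If $K_i(A)\cong K_i(B)$ for $i=0,1$, then $A\cong B$.*

*Proof:* We first show that a nonzero corner of a Cuntz-circle algebra is a Cuntz-circle algebra. Let $p\in C(X,M_d(\mathcal O_m))$ be a nonzero projection. If $X$ is a point or an arc, then $p$ is equivalent to a constant projection.

If $X=S^1$, write $p(t)=v(t)p(0)v(t)^*$ for $t\in[0,1]$, with $v$ a unitary path starting at $1$. By (F1), the unitary group of $p(0)M_d(\mathcal O_m)p(0)$ is connected, so it contains a path $w$ from $p(0)$ to $v(1)p(0)$. Then $vw^*$ is a loop of partial isometries from $p(0)$ to $p$, and $p$ is again equivalent to a constant projection.

By (F1), that constant is equivalent to the identity of $M_n(\mathcal O_m)$ for some $n\geq 1$. So the corner is isomorphic to $M_n\otimes C(X)\otimes\mathcal O_m$.

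Every projection in $A$ is equivalent to one coming from a term of the direct system. Thus, for each nonzero projection $p\in A$, the algebra $pAp$ is a simple unital direct limit of Cuntz-circle algebras. By Lemma 5.3 and the two facts above, $A$ is purely infinite and $A\cong pAp\otimes\mathcal K$. The same applies to $B$.

Fix such a $p$, and choose a nonzero projection $q\in B$ whose class corresponds to $[p]$. Theorem 5.1 gives $pAp\cong qBq$, and hence $A\cong B$. ∎
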